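\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\bG}{\mathbf G}
\newcommand{\bH}{\mathbf H}
\newcommand{\bJ}{\mathbf J}
\newcommand{\bT}{\mathbf T}
\newcommand{\bU}{\mathbf U}
\newcommand{\bB}{\mathbf B}
\newcommand{\bP}{\mathbf P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\g}{\mathfrak g}
\newcommand{\ve}{\varepsilon}
\newcommand{\se}{\mathsf e}
\newcommand{\sh}{\mathsf h}

\begin{document}

\title[Twisted Chevalley groups without $1/2$]{Isomorphisms of twisted Chevalley groups over commutative rings without $1/2$}
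\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all isomorphisms between adjoint elementary twisted Chevalley groups of a given type ${}^2A_{2n-1}$ ($n\ge3$), ${}^2D_{n+1}$ ($n\ge4$) or ${}^2E_6$ over commutative rings with involution. Nothing is assumed about the rings or the involutions. For these types this removes the hypothesis $2\in R^\times$ from the theorem of Bunina and Makadiya.

Two new factors appear. In type ${}^2E_6$, the special isogeny of $F_4$ may act on a perfect direct factor of characteristic two. In type ${}^2D_{n+1}$, the coefficient map preserves the norm but need not be multiplicative, so non-isomorphic rings can give isomorphic groups. The split groups of types $B_n$ ($n\ge4$) and $F_4$ over all commutative rings are a special case. We also pass to other isogeny types and to full groups.
\end{abstract}

\maketitle

\section*{Introduction}

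Bunina and Makadiya \cite{BM} recently described the automorphisms of twisted Chevalley groups over commutative rings in which $2$ is invertible. Their proof needs this hypothesis to decompose the ring under its involution, to diagonalize elements of order two, and to describe normal subgroups.

We remove the hypothesis for three families, and we allow the source and target rings to differ. The answer of \cite{BM} survives in the unitary family and changes in the other two.

\subsection*{Main results}

Throughout, $\Phi$ is one of
$$
 A_{2n-1}\ (n\ge3),\qquad D_{n+1}\ (n\ge4),\qquad E_6,
$$
$\bG$ is the split adjoint group scheme of type $\Phi$ over $\Z$, and $\rho$ is its pinned involution. The letters $R,S$ denote commutative unital rings, each with an automorphism $\theta:t\mapsto\bar t$ such that $\theta^2=\mathrm{id}$. We allow $\theta=\mathrm{id}$. Put
$$
 R_0=R^\theta,\qquad \sigma=\rho\theta,\qquad G(R)=\bG(R)^\sigma,
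$$
and let $E(R)$ be generated by the relative root subgroups. Write $i_g$ for conjugation by $g$, and $f_*$ for the map induced by an equivariant ring homomorphism $f$.

\smallskip
\noindent\emph{Norm factors in ${}^2D_{n+1}$.}
A \emph{norm map} is an additive map $f:R\to S$ with
$$
 f(1)=1,\qquad f(st)=f(s)f(t),\qquad f(t\bar t)=f(t)\overline{f(t)}
 \qquad(s\in R_0,\ t\in R).
$$
Replacing $t$ by $1+t$ in the last identity shows that $f$ commutes with $\theta$. A \emph{norm isomorphism} is a bijective norm map; its inverse is again one. We shall see that applying a norm isomorphism $f$ to the root parameters defines an isomorphism $\Theta_f:E(R)\to E(S)$.

\smallskip
\noindent\emph{Special factors in ${}^2E_6$.}
Call an idempotent $e\in S_0$ \emph{special} if $2e=0$, $\theta$ is trivial on $eS$, and squaring is bijective on $eS$. Then $G(eS)$ is the split group $F_4(eS)$. Let $\tau_e$ act as the special isogeny on $G(eS)$ and as the identity on $G((1-e)S)$. It is an automorphism of $G(S)$ and of $E(S)$.

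\begin{maintheorem}[Adjoint elementary groups]\label{thm:A}
For arbitrary $R$ and $S$, every isomorphism $E(R)\to E(S)$ has the form
$$
\def\arraystretch{1.25}
\begin{array}{c|l|l}
\text{type}&\text{isomorphism}&f:R\to S\\ \hline
{}^2A_{2n-1}\ (n\ge3)& i_g\circ f_*&\text{equivariant ring isomorphism}\\
{}^2D_{n+1}\ (n\ge4)& i_g\circ\Theta_f&\text{norm isomorphism}\\
{}^2E_6& i_g\circ\tau_e\circ f_*&\text{equivariant ring isomorphism}
\end{array}
$$
with $g\in G(S)$ and $e$ a special idempotent of $S$. The data $g,e,f$ are unique, and every choice of them gives an isomorphism.
\end{maintheorem}

Thus $E(R)$ determines $(R,\theta)$ in the first and third rows. In the second row it does not determine the ring (Example~\ref{ex:norm}). Neither bound on $n$ can be lowered (Example~\ref{ex:rank}).

For a $\rho$-invariant lattice $\Lambda$ between the root and weight lattices, let $E_\Lambda(R)\le G_\Lambda(R)$ be the corresponding elementary and full twisted groups. The factors $i_g$, $\tau_e$ and $f_*$ act on these groups too; see Section~\ref{sec:full}.

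\begin{maintheorem}[Other isogeny types and full groups]\label{thm:B}
Let $\varphi:P\to Q$ be an isomorphism, where $E_\Lambda(R)\le P\le G_\Lambda(R)$ and $E_\Lambda(S)\le Q\le G_\Lambda(S)$.
\begin{enumerate}
\item One has $\varphi(E_\Lambda(R))=E_\Lambda(S)$, and $\varphi$ induces an isomorphism $\varphi_0:E(R)\to E(S)$.
\item Suppose that the map $f$ occurring in $\varphi_0$ is multiplicative. Then the factors of $\varphi_0$ define an isomorphism $\widehat\varphi_0:G_\Lambda(R)\to G_\Lambda(S)$, and
$$\varphi(x)=\zeta(x)\widehat\varphi_0(x)\qquad(x\in P)$$
for a homomorphism $\zeta:P\to Z(G_\Lambda(S))$ trivial on $E_\Lambda(R)$.
\item The hypothesis of \textup{(2)} always holds in types ${}^2A_{2n-1}$ and ${}^2E_6$. In type ${}^2D_{n+1}$ it holds if $R$ has no nonzero element $x$ with $2x=x^2=0$, or if $R=R_0$, or if $a+\bar a=1$ for some $a\in R$.
\end{enumerate}
\end{maintheorem}

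When $R=S$ and $2\in R^\times$, these statements recover the main theorems of \cite{BM} for our three families. We do not treat ${}^2A_{2n}$, ${}^2A_3$, ${}^2D_4$ or ${}^3D_4$. Nor do we decide which non-multiplicative norm isomorphisms lift to spin groups or extend to full groups.

\subsection*{Relation to earlier work}

Over fields the problem was solved by Steinberg and by Borel and Tits \cite{St,BT}. Petechuk \cite{Pe} treated symplectic groups over commutative rings without $1/2$; this corresponds to $\theta=\mathrm{id}$ in our first row. The unitary theorem of Golubchik and Mikhalev \cite{GoM} requires $1/2$, as does Gvozdevsky's theorem on isotropic group schemes \cite{Gv}.

Bunina's theorem for split groups \cite{Bu} covers the split types $\Phi$ without $1/2$; they arise here when $\theta$ exchanges the factors of $R=B\times B$. It assumes $1/2$ in types $B_n$, $C_n$ and $F_4$, and that paper lists these types among the cases needing separate treatment. Taking $\theta=\mathrm{id}$ in our theorems settles $B_n$ ($n\ge4$) and $F_4$.

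No theorem of \cite{BM} is used below, but several of its ideas are. These are the plan of normalizing a constant frame and then recovering coefficients, the extraction of a root element in Proposition~\ref{prop:max} (adapted from \cite[Section~9]{BM}, which follows Stepanov \cite{Ste}), and the passage to full groups (\cite[Section~10]{BM}; see also Gvozdevsky's appendix to \cite{GM}). Normality of $E(R)$ is proved by the usual Quillen--Suslin patching; compare \cite{Ta,Su}.

The principle that an infinitesimally rigid representation has an open orbit goes back to Weil \cite{We}. Gvozdevsky \cite{Gv} applied infinitesimal lifting to isomorphism problems when $2$ is invertible, together with Voronetsky's description of root subgroups by centralizers. Related deformation calculations for $\mathrm{SL}_n$ appear in \cite{Do,EM}. Our main new step is the rigidity calculation of Section~\ref{sec:inf}, which is valid in every characteristic.

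\subsection*{Idea of the proof}

The elements with root parameter $1$ generate $\Gamma=E(\Z)$. An isomorphism $E(R)\to E(S)$ gives an $S$-point of the scheme $\operatorname{Hom}(\Gamma,\bG)$.

\smallskip
\noindent\emph{Open orbits.}
The conjugates of the inclusion $\Gamma\to\bG$ form an open subscheme isomorphic to $\bG$. In type $E_6$ the special isogeny gives a second open orbit, isomorphic to $\bG_{\F_2}$.

\smallskip
\noindent\emph{Residual groups.}
The theorems over fields put every closed point of $\operatorname{Spec}S$ into these orbits. Hence the whole spectrum maps into them, which produces $g$ and $e$.

\smallskip
\noindent\emph{Coefficient recovery.}
Once $g$ is removed, root subgroups go to root subgroups, and the commutator relations determine $f$.

\smallskip
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:global} normalizes the frame under three rigidity properties, which are proved in Sections~\ref{sec:frame}--\ref{sec:inf}. Sections~\ref{sec:coef} and~\ref{sec:full} prove Theorems~\ref{thm:A} and~\ref{thm:B}.

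\section{Preliminaries and residual groups}\label{sec:prelim}

\subsection{Relative roots and coordinates}

Let $\bT$, $\bB=\bT\bU$ and $\bU^-$ be the usual subgroups of $\bG$. Write $\bar\gamma=\rho(\gamma)$, and choose root maps with $\rho(x_\gamma(t))=x_{\bar\gamma}(t)$. The vectors $[\gamma]=(\gamma+\bar\gamma)/2$ form a root system $\Psi$ of type $C_n$, $B_n$ or $F_4$, respectively. We use its standard coordinates $\ve_i$, with $\ve_{-i}=-\ve_i$. The long roots of $\Psi$ are the fixed roots of $\Phi$. Each short root lies under two orthogonal roots $\gamma,\bar\gamma$.

For $\lambda\in\Psi$, let $\bU_\lambda$ be the product of the root subgroups over $\lambda$. Put $R_\lambda=R_0$ for long $\lambda$ and $R_\lambda=R$ for short $\lambda$. For $\lambda=[\gamma]$ and $t\in R_\lambda$, set
$$
 y_\gamma(t)=\begin{cases}x_\gamma(t),&\gamma=\bar\gamma,\\ x_\gamma(t)x_{\bar\gamma}(\bar t),&\gamma\ne\bar\gamma.\end{cases}
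$$
These elements form the group $X_\lambda(R)=\bU_\lambda(R)^\sigma$, and the $X_\lambda(R)$ generate $E(R)$. We write $y_\lambda$ when $\gamma$ has been chosen or does not matter.

For $\lambda\ne-\mu$, the groups $X_\lambda$ and $X_\mu$ commute unless $\lambda+\mu\in\Psi$. In that case choose roots over $\lambda,\mu$ whose sum is a root. Then
\begin{align}
 [y_\gamma(t),y_\delta(r)]&=y_{\gamma+\delta}(\pm tr),\label{eq:A2}\\
 [y_\beta(t),y_\alpha(s)]&=y_{\alpha+\beta}(\pm st)\,y_{\alpha+\beta+\bar\beta}(\pm st\bar t),\label{eq:B2}\\
 [y_\gamma(t),y_\delta(r)]&=y_{\gamma+\delta}(\pm(tr+\bar t\bar r)).\label{eq:tr}
\end{align}
Here \eqref{eq:A2} is for equal lengths at $120^\circ$, \eqref{eq:B2} is for $[\beta]$ short and $\alpha$ long, and \eqref{eq:tr} is for orthogonal short roots.

\subsection{The standard frame and the special isogeny}

The \emph{frame} is the family $u_\lambda=y_\lambda(1)$, $\lambda\in\Psi$. The elements $w_\lambda=u_\lambda u_{-\lambda}^{-1}u_\lambda$ represent the reflections $s_\lambda$ in $W(\Psi)=W(\Phi)^\rho$, and
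$$w_\lambda y_\gamma(t)w_\lambda^{-1}=y_{s_\lambda\gamma}(\pm t).$$

The scheme $\bH=\bG^\rho$ is the split adjoint group of type $\Psi$, with root maps $y_\lambda$; see \cite[Theorem~1.1]{ALRR} for smoothness and connectedness over $\Z$. For $\Psi=F_4$, let $\lambda\mapsto\lambda^*$ be the angle-preserving involution of $\Psi$ that reverses the Dynkin diagram. It exchanges lengths. The special isogeny $\tau$ of $\bH_{\F_2}$ is given by
$$
 \tau(y_\lambda(t))=y_{\lambda^*}(t)\quad(\lambda\text{ long}),\qquad
 \tau(y_\lambda(t))=y_{\lambda^*}(t^2)\quad(\lambda\text{ short}),
$$
and $\tau^2$ is the Frobenius map \cite[\S10]{St}.

\subsection{Levels and residual groups}

Fix roots $\xi$, $\eta$ and $\omega=\xi+\eta$ of equal length as follows. In $B_n$ and $C_n$, take $\xi=\ve_2-\ve_3$ and $\omega=\ve_1+\ve_2$. In $F_4$, let $\omega$ be the highest root and $\xi$ the simple root not orthogonal to it. Choose the roots over $\pm\xi,\eta,\omega$ in one $A_2$-subsystem of $\Phi$. The \emph{level} of $N\lhd E_\Lambda(R)$ is
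$$L(N)=\{t\in R_\omega\mid y_\omega(t)\in N\}.$$

\begin{lemma}\label{lem:level}
The level is an ideal of $R_\omega$, and it is proper if $N$ is proper. The group $E_\Lambda(R)$ is perfect.
\end{lemma}

\begin{proof}
We have $[u_\xi,[y_{-\xi}(r),y_\omega(t)]]=y_\omega(\pm rt)$, so $L(N)$ is an ideal. If $L(N)=R_\omega$, Weyl conjugation puts all root subgroups of one length in $N$. Formula \eqref{eq:B2}, with $s=1$ or $t=1$, gives the others. By \eqref{eq:A2}, the commutator subgroup has level $R_\omega$.
\end{proof}

Let $\m$ be a maximal ideal of $R$, let $K=R/\m$, and let $k$ be the image of $R_0$ in $K$. It is a field, since $R$ is integral over $R_0$. Denote the image and kernel of $E(R)\to\bG(K)$ by $E_\m$ and $N_\m$. We attach to $\m$ an adjoint $k$-group $\bJ$, and write $\bJ(k)^+$ for the group generated by its root subgroups.
\begin{itemize}
\item[(a)] If $\theta(\m)\ne\m$, the residues of $t$ and $\bar t$ are independent. Then $k=K$ and $E_\m=\bJ(k)^+$ with $\bJ=\bG_k$.
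\item[(b)] If $\theta$ induces a nontrivial automorphism of $K$, surjectivity of the field trace gives $k=K^\theta$. Then $E_\m=\bJ(k)^+$, where $\bJ$ is the quasi-split form of $\bG$ defined by $K/k$.
\item[(c)] If $\theta$ induces the identity on $K$, put $\bJ=\bH_k$. Then $\bJ(k)^+\le E_\m\le\bH(K)$. The field $k$ contains $2t$ and $t^2$ for all $t\in K$. So either $k=K$, or $k$ is imperfect of characteristic two and $E_\m$ is a group of mixed type, with long parameters in $k$ and short parameters in $K$.
\end{itemize}

In all cases $E_\m$ is nonabelian and simple. See \cite[Theorems~5 and~34]{St}, and \cite[\S10]{St} and \cite{NS} for mixed type. (The usual proof applies in mixed type. Opposite root subgroups generate an image of $\mathrm{SL}_2(k)$ or $\mathrm{SL}_2(K)$, so the perfect group $E_\m$ has an irreducible $BN$-pair with $B$ solvable and core-free.)

\section{Global normalization of the frame}\label{sec:global}

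\subsection{Normality and maximal normal subgroups}

Fix $\m$, put $\Sigma=R_0\setminus\m$ and $R'=\Sigma^{-1}R$, and let $\iota$ denote localization. Then $R'_0=\Sigma^{-1}R_0$, and the maximal ideals of $R'$ are those generated by $\m$ and $\theta(\m)$. Below, $X$ and $Y$ are $\theta$-fixed indeterminates. Comparing coefficients gives the following rule.

\smallskip
\noindent(L) \emph{If two points of $\bG(R[X,Y])$ agree at $X=0$ and over $R'[X,Y]$, then they agree after a substitution $X\mapsto sX$ with $s\in\Sigma$.}

\begin{lemma}\label{lem:dil}
Let $g\in G(R')$, $\lambda\in\Psi$ and $t\in R_\lambda$. There are $s\in\Sigma$, $m\ge1$ and $h\in E(R[X,Y])$ with $h|_{X=0}=1$ and
$$\iota(h)=g\,y_\lambda(sX^mYt)\,g^{-1}.$$
\end{lemma}

\begin{proof}
\emph{Generators of $G(R')$.}
Modulo $\m$, the element $g$ lies in a unique cell $\bU^-\dot w\bB\subseteq\dot w\bU^-\bT\bU$. In cases (b) and (c), uniqueness gives $w\in W(\Phi)^\rho$. So in all cases $\dot w$ can be chosen to be the residue of some $x\in E(R)$. Then $x^{-1}g$ lies in the open big cell modulo $\m$, hence modulo $\theta(\m)$, hence over $R'$. Its unique components in $\bT$ and in the $\bU_\mu$ are $\sigma$-fixed. Thus $G(R')$ is generated by $\bT(R')^\sigma$ and the $X_\nu(R')$.

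\smallskip
\noindent\emph{Conjugation by a generator.}
Let $D_m$ be generated by all $y_\mu(X^mp)$ with $p\in R'[X,Y]_\mu$. The torus normalizes $D_m$. An element of $X_\nu(R')$ conjugates $y_\mu(X^mp)$ into $D_m$ if $\mu\ne-\nu$. Every root $\mu$ occurs on the right of some relation \eqref{eq:B2}. Use that relation with $(t,s)=(X^mp,X^{2m})$ if $\mu$ is short, and with $(t,s)=(X^m,X^mp)$ if $\mu$ is long. It expresses $y_\mu(X^{3m}p)$ through generators of $D_m$ whose roots differ from $\mu$. Hence each generator of $G(R')$ conjugates $D_{3m}$ into $D_m$.

It follows that $gy_\lambda(X^mYt)g^{-1}\in D_1$ for some $m$. A substitution $X\mapsto s_1X$, $s_1\in\Sigma$, clears the denominators of the finitely many root parameters. Lifting these parameters gives $h$.
\end{proof}

\begin{proposition}\label{prop:normal}
The group $E(R)$ is normal in $G(R)$.
\end{proposition}

\begin{proof}
Let $g\in G(R)$ and $t\in R_\lambda$. The elements $c\in R_0$ such that $gy_\lambda(crt)g^{-1}\in E(R)$ for all $r\in R_0$ form an ideal. Apply Lemma~\ref{lem:dil} and (L), and put $X=1$, $Y=r$. This shows that the ideal meets $\Sigma$. Since $\m$ is arbitrary, it contains $1$.
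\end{proof}

\begin{proposition}\label{prop:max}
If $N\lhd E(R)$ and $N\not\subseteq N_\m$, then $L(N)\not\subseteq\m$. Consequently, every proper normal subgroup of $E(R)$ lies in some $N_\m$.
\end{proposition}

\begin{proof}
Let $\bP$ be the parabolic subgroup generated by $\bB$ and $\bU_{-\xi}$. Put $\mathbf V=\bU_\eta\bU_\omega$, with the extra factor $\bU_{2\ve_1}$ if $\Psi=C_n$. This group is commutative and is normalized by $\bP$. The extra factor commutes with $\bU_{\pm\xi}$.

Let $\dot w_0$ be a product of the $w_\lambda$ representing the longest element, which acts as $-1$ on $\Psi$. Since $E_\m$ is simple, some $h\in N$ is congruent to $\dot w_0$ modulo $\m$, and hence modulo $\theta(\m)$. Therefore $\iota(h)=v\dot w_0b$, where $v\in\bU(R')$ and $b\in\bB(R')$ are $\sigma$-fixed and congruent to $1$. Lemma~\ref{lem:dil} gives $x\in E(R)$ and $s\in\Sigma$ with $\iota(x)=vy_\xi(s)v^{-1}$. For $z=h^{-1}xhx^{-1}\in N$ we get
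$$
 \iota(z)=b^{-1}y_{-\xi}(\pm s)\,b\,\iota(x)^{-1}\in\bP(R'),\qquad
 z\equiv y_{-\xi}(\pm s)y_\xi(-s)\pmod\m.
$$
Thus $\iota([z,u_\eta])\in\mathbf V(R')^\sigma$, and by \eqref{eq:A2} its $\omega$-parameter is congruent to $\pm s$. Hence $z'=[u_{-\xi},[z,u_\eta]]\in N$ satisfies $\iota(z')=y_\eta(q)$ with $q\equiv\pm s$.

Write $q=r/s_1$ with $r\in R_\omega\setminus\m$ and $s_1\in\Sigma$. Apply (L) to $[y_\xi(s_1X),z']$ and $y_\omega(\pm rX)$. It gives $s_2r\in L(N)$ for some $s_2\in\Sigma$, and $s_2r\notin\m$. The last assertion follows from Lemma~\ref{lem:level}.
\end{proof}

\subsection{The rigidity properties}

Let $\Gamma=E(\Z)$; it is generated by the frame. For a ring $A$, let $j:\Gamma\to\bG(A)$ be the natural map. If $\Phi=E_6$ and $2=0$ in $A$, put $j^*=\tau\circ j$, so that $j^*(u_\lambda)=u_{\lambda^*}$.

A homomorphism $\Gamma\to\bG(A)$ is \emph{ordinary} if it is $\bG(A)$-conjugate to $j$. It is \emph{special} if $\Phi=E_6$, $2=0$ in $A$, and it is $\bG(A)$-conjugate to $j^*$. No involution on $A$ is involved. The following properties are proved in Sections~\ref{sec:frame}, \ref{sec:res} and~\ref{sec:inf}.

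\smallskip
\noindent\emph{\textup{(R1)} Frame rigidity.}
For every ring $A$, the centralizer of the frame in $\bG(A)$ is trivial.

\smallskip
\noindent\emph{\textup{(R2)} Residual standardness.}
Let $\m\subset R$ and $\n\subset S$ be maximal ideals, and let $\Omega$ be an algebraic closure of $S/\n$. For every isomorphism $E_\m\to E_\n$, the composite $\Gamma\to E_\m\to E_\n\subseteq\bG(\Omega)$ is ordinary or special.

\smallskip
\noindent\emph{\textup{(R3)} Infinitesimal rigidity.}
Let $A$ be an Artinian local ring and $I$ an ideal of length one. If $\psi:\Gamma\to\bG(A)$ is ordinary modulo $I$, then it is ordinary. If it is special modulo $I$, then it is special.

\subsection{The global transporter}

\begin{theorem}\label{thm:norm}
Let $\varphi:E(R)\to E(S)$ be an isomorphism. There is a unique pair consisting of $g\in\bG(S)$ and an idempotent $e\in S$, with $2e=0$ and with $e=0$ unless $\Phi=E_6$, such that
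$$
 \varphi(u_\lambda)=gu_\lambda g^{-1}\ \text{ over }(1-e)S,\qquad
 \varphi(u_\lambda)=gu_{\lambda^*}g^{-1}\ \text{ over }eS
$$
for all $\lambda$. Moreover, $g\in G(S)$ and $e\in S_0$.
\end{theorem}

\begin{proof}
The functor $\mathcal X(A)=\operatorname{Hom}(\Gamma,\bG(A))$ is a closed subscheme of $\bG^{\Psi}$, so it is of finite type over $\Z$. Consider the orbit maps
$$
 \bG\to\mathcal X,\quad g\mapsto i_g\circ j,\qquad\qquad
 \bG_{\F_2}\to\mathcal X,\quad g\mapsto i_g\circ j^*,
$$
the second only for $E_6$. By (R1) they are monomorphisms. By (R1) and (R3) they have the lifting property for small extensions of Artinian local rings, so they are smooth \cite[Tag~02HX]{SP}. A smooth monomorphism is an open immersion. The two images are disjoint, because $2$ vanishes on no nonempty open subscheme of the flat $\Z$-scheme $\bG$.

Let $\n$ be a maximal ideal of $S$. The subgroup $\varphi^{-1}(N_\n)$ is maximal normal, so it equals some $N_\m$ by Proposition~\ref{prop:max}. Thus $\varphi$ induces $E_\m\simeq E_\n$. By (R2), the morphism $\operatorname{Spec}S\to\mathcal X$ defined by $\varphi\circ j$ sends $\n$ into the union of the open orbits. An open subset of $\operatorname{Spec}S$ containing all closed points is the whole spectrum. So the morphism factors uniquely through the disjoint union of the orbits. Such a factorization is exactly a pair $(g,e)$.

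Applying $\sigma$ shows that $(\sigma(g),\bar e)$ is another such pair. Hence it equals $(g,e)$.
\end{proof}

\section{Frame rigidity and root recognition}\label{sec:frame}

\subsection{Centralizers}

For a field $k$, let $\g=\operatorname{Lie}\bG_k$ and $\mathfrak t=\operatorname{Lie}\bT_k$. Let $\se_\gamma$ be the root vectors, and put $\sh_\gamma=[\se_\gamma,\se_{-\gamma}]$. The coroot of $\alpha\in\Phi$ defines a grading $\g=\g_{-2}\oplus\dots\oplus\g_2$ with $\g_{\pm2}=k\se_{\pm\alpha}$. Since $\bG$ is adjoint, $\alpha$ is nonzero on $\mathfrak t$. Since $\g_1\ne0$, also $\sh_\alpha\ne0$. In every characteristic, therefore,
\begin{equation}\label{eq:image}
 (x_\alpha(1)-1)\g=k\sh_\alpha\oplus\g_1\oplus\g_2.
\end{equation}
The next lemma and its corollary hold, with the same proofs, for $\Phi=D_3$ and $D_4$.

\begin{lemma}\label{lem:cent}
Let $\mathcal S$ be a set of long roots spanning $\mathbb R\Psi$, and put
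$$\mathcal S^\vee=\{\nu\in\Psi\mid(\nu,\alpha)\ge0\text{ for all }\alpha\in\mathcal S\}.$$
Suppose that $g\in\bG(A)$ commutes with an element $x_\alpha(a_\alpha)$, $a_\alpha\in A^\times$, for each $\alpha\in\mathcal S$. Then $g\in\bT(A)\prod_{\nu\in\mathcal S^\vee}\bU_\nu(A)$.
\end{lemma}

\begin{proof}
Let $\bP_\alpha$ be the parabolic subgroup defined by the cocharacter $\alpha^\vee$. It acts on $\bU_\alpha$ through a character extending $\alpha$. The kernel $\bP'_\alpha$ is smooth over $\Z$, since $\alpha$ belongs to a basis of the character lattice. It lies in the centralizer scheme $\mathbf C$ of $x_\alpha(1)$.

These two groups have the same points over an algebraically closed field. Indeed, take $\alpha$ to be the highest root. If $b\dot wb'$ centralizes $x_\alpha(1)$, with $b,b'\in\bB$, then $w\alpha=\alpha$, so $\dot w\in\bP_\alpha$. By \eqref{eq:image}, both Lie algebras have codimension $\dim\g_1+2$. Thus $\bP'_\alpha\to\mathbf C$ is an isomorphism on fibres, and flatness of $\bP'_\alpha$ gives $\mathbf C=\bP'_\alpha$. Conjugating by $\bT(A)$, we see that the centralizer of $x_\alpha(a_\alpha)$ lies in $\bP_\alpha(A)$.

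For a cocharacter of a smooth affine group with connected fibres, the subgroup of points having a limit at $0$ is smooth with connected fibres, and its Lie algebra is the sum of the nonnegative weight spaces \cite[Theorem~4.1.7]{Co}. Apply this successively to the $\alpha^\vee$. Then $\bigcap_{\alpha\in\mathcal S}\bP_\alpha$ is smooth with connected fibres, and has the same Lie algebra as its smooth closed subgroup $\bT\prod_{\nu\in\mathcal S^\vee}\bU_\nu$. So they coincide.
\end{proof}

\begin{corollary}\label{cor:R1}
Property \textup{(R1)} holds.
\end{corollary}

\begin{proof}
Take all long roots for $\mathcal S$. An element centralizing the frame then lies in $\bT(A)$. Every root of $\Phi$ is trivial on it, so it is $1$.
\end{proof}

Let $\mathcal S(\nu)$ be the set of long roots $\alpha$ with $(\alpha,\nu)\ge0$. Unless $\nu$ is a short root of $C_n$, the long roots orthogonal to $\nu$ span $\nu^\perp$. Hence
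\begin{equation}\label{eq:dual}
 \mathcal S(\nu)^\vee=\begin{cases}\{2\ve_i,\nu,2\ve_l\},&\Psi=C_n,\ \nu=\ve_i+\ve_l\text{ short},\\ \{\nu\},&\text{otherwise}.\end{cases}
\end{equation}

\subsection{Recognition of root subgroups}

\begin{proposition}\label{prop:recog}
Let $\psi:E(R)\to G(S)$ be a homomorphism with $\psi(u_\lambda)=u_{\lambda'}$ for all $\lambda$. Here either $\lambda'=\lambda$ throughout, or $\Phi=E_6$, $2=0$ in $S$, and $\lambda'=\lambda^*$ throughout. Then $\psi(X_\lambda(R))\subseteq X_{\lambda'}(S)$.
\end{proposition}

\begin{proof}
Let $g\in\psi(X_\lambda(R))$ and $\nu=\lambda'$. We first show that $g\in\bT(S)\bU_\nu(S)$. Outside the following two cases, $g$ commutes with $u_\alpha$ for all $\alpha\in\mathcal S(\nu)$ and $\mathcal S(\nu)^\vee=\{\nu\}$, so Lemma~\ref{lem:cent} suffices.

\smallskip
\noindent\emph{Short roots of $C_n$.}
For $\nu=\ve_i+\ve_l$, the lemma gives $g\in\bT\bU_{2\ve_i}\bU_\nu\bU_{2\ve_l}$. Choose $m\ne\pm i,\pm l$. By \eqref{eq:A2}, $g=[g',u_{\ve_l-\ve_m}]$ with $g'\in\psi(X_{\ve_i+\ve_m}(R))$. Both entries lie in one Borel subgroup containing $\bT$, so $g$ has trivial torus component. The same then holds for $g'$. Consequently every root occurring in the commutator involves $\ve_l$, and $g$ has no $2\ve_i$-component. By symmetry it has no $2\ve_l$-component.

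\smallskip
\noindent\emph{The case $\lambda'=\lambda^*$ with $\nu$ long.}
We may take $\nu=\ve_1+\ve_2$. The element $g$ commutes with $u_\alpha$ for all long $\alpha$ with $(\alpha,\nu)>0$. The lemma gives $g=tv$, where $t\in\bT(S)$ and $v$ involves only $\nu$ and the six short roots
$$\ve_1,\quad\ve_2,\quad\tfrac12(\ve_1+\ve_2\pm\ve_3\pm\ve_4).$$
Also, $g$ commutes with $u_\mu$ for every short $\mu\perp\nu$. By the Levi decomposition of $\bP_\nu$, so does $v$. Each of the six roots $\kappa$ is at $120^\circ$ to such a $\mu$. Conjugation by $u_\mu$ adds the $\kappa$-coordinates of $v$, up to sign, to its $(\kappa+\mu)$-coordinates. So the $\kappa$-coordinates vanish.

\smallskip
\noindent\emph{The torus components.}
The images of all terms in a relation \eqref{eq:A2} or \eqref{eq:B2} lie in one Borel subgroup containing $\bT$. Project to $\bT$. Relation \eqref{eq:A2} shows that the torus component is trivial for the roots of one length. Relation \eqref{eq:B2}, with $s=1$ or $t=1$, then shows it for the other length. Hence $g\in\bU_\nu(S)^\sigma=X_\nu(S)$.
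\end{proof}

\section{Residual standardness}\label{sec:res}

We use the Borel--Tits theorem \cite[Theorem~A]{BT} in the following form. Let $\bJ$ be an isotropic absolutely simple group over an infinite field $k$, and let $\bJ'$ be an adjoint simple group over an algebraically closed field $\Omega$. Then every homomorphism $\bJ(k)^+\to\bJ'(\Omega)$ with Zariski dense image is induced by a field embedding $k\to\Omega$ followed by an isogeny $\bJ_\Omega\to\bJ'$.

\begin{proposition}
Property \textup{(R2)} holds.
\end{proposition}

\begin{proof}
Let $\bJ$ over $k$ and $\bJ'$ over $k'$ be the groups attached to $\m$ and $\n$.

\smallskip
\noindent\emph{Finite groups.}
Mixed types do not occur. By the list of coincidences among finite simple groups of Lie type \cite[Theorem~37]{St}, both groups fall under the same case (a), (b) or (c), and their fields are isomorphic. So we may identify the groups together with their frames. Every automorphism is a product of inner, diagonal, field and graph automorphisms \cite[Theorems~30 and~36]{St}. The first two kinds are conjugations in $\bG(\Omega)$. Field automorphisms and $\rho$ fix the frame. The only remaining graph automorphism is $\tau$, for $F_4$ in characteristic two.

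\smallskip
\noindent\emph{Infinite groups.}
Now $k$ and $k'$ are infinite. Let $\mathbf D$ be the Zariski closure in $\bJ'_\Omega$ of the image of the infinite simple group $\bJ(k)^+$. It is connected and nonsolvable, so it has an adjoint simple quotient. Applying the Borel--Tits theorem to that quotient gives
$$\dim\bJ\le\dim\mathbf D\le\dim\bJ'.$$
The inverse isomorphism gives $\dim\bJ'\le\dim\bJ$. Hence the image is dense, and $\bJ,\bJ'$ are both forms of $\bG$ or both forms of $\bH$.

So on $\bJ(k)^+$, which contains the frame, the isomorphism is a field embedding followed by an isogeny. Extending the embedding to $R/\m$ identifies $\bJ_\Omega$ with $\bG_\Omega$ or $\bH_\Omega$ and preserves the frame. By the isogeny theorem, a self-isogeny of either group is an inner automorphism composed with powers of $\rho$, of Frobenius, and, for $F_4$ in characteristic two, of $\tau$. Since $\rho$ and Frobenius fix the frame, the result follows.
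\end{proof}

\section{Infinitesimal normalization}\label{sec:inf}

We prove (R3). Let $k$ be the residue field of $A$ and write $I=\epsilon A$. We may assume $I\ne A$, so that $I^2=0$. Since $\bG$ is smooth, we can lift the conjugating element. So we assume that $\psi$ reduces to $j$ or to $j^*$ modulo $I$.

\subsection{The unitary types}

Here $\bG=\mathrm{PGL}_{2n}$, and $\Gamma$ is the image of $\mathrm{Sp}_{2n}(\Z)$. Let $e_{\pm1},\dots,e_{\pm n}$ be a symplectic basis. For a primitive $v\in\Z^{2n}$, put $\phi_v=\langle v,\cdot\rangle$ and $T_v=1+v\otimes\phi_v$.

The $T_{e_i}$, together with the $T_{e_1+e_l}$ for $2\le l\le n$, generate $\Gamma$. Indeed, they give the long frame elements and the $u_{\ve_1+\ve_l}$. Conjugation by the $w_{2\ve_i}$ and \eqref{eq:A2} give the rest of the frame.

\begin{proposition}
Property \textup{(R3)} holds for $\Phi=A_{2n-1}$, $n\ge3$.
\end{proposition}

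\begin{proof}
\emph{Rank-one representatives.}
Let $T_{e_1}+\epsilon Z$ represent $\psi(T_{e_1})$, with $Z\in M_{2n}(k)$. For a primitive $v\perp e_1$, let $T_v+\epsilon Z'$ represent $\psi(T_v)$. The two matrices commute up to a scalar, so
$$[Z,v\otimes\phi_v]+[e_1\otimes\phi_{e_1},Z']=s\,T_{e_1}T_v$$
for some $s\in k$. The left side has rank at most $4<2n$, so $s=0$. Evaluating at $w\in e_1^\perp$ gives
$$\langle v,w\rangle Zv\in kv+ke_1.$$
Take $v=e_i$, $e_i+e_l$ and $e_i+e_1$, with distinct $i,l\ne\pm1$. For each of these, some $w\in e_1^\perp$ has $\langle v,w\rangle=1$. We conclude that $Ze_1\in ke_1$ and that $Z$ is scalar on $e_1^\perp/ke_1$. After rescaling the representative, $Z(e_1^\perp)\subseteq ke_1$. Then $Z=e_1\otimes q+p\otimes\phi_{e_1}$ for a vector $p$ and a covector $q$, and
$$T_{e_1}+\epsilon Z=1+(e_1+\epsilon p)\otimes(\phi_{e_1}+\epsilon q).$$

The group $\mathrm{Sp}_{2n}(\Z)$ is transitive on primitive vectors. By conjugation, every $\psi(T_v)$ has a representative $1+\tilde v\otimes\tilde\phi_v$, where $\tilde v\equiv v$ and $\tilde\phi_v\equiv\phi_v$ modulo $I$, and $a=\tilde\phi_v(\tilde v)$ is independent of $v$.

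\smallskip
\noindent\emph{The representatives are transvections.}
Let $v,w$ be independent over $k$. Their two representatives fix a common unimodular vector, so any projective relation between them is exact. In particular, commutation gives
\begin{equation}\label{eq:perp}
 \tilde\phi_v(\tilde w)=0\qquad\text{if }\langle v,w\rangle=0.
\end{equation}
For $v=e_1+\dots+e_r$ with $r=2,3$, the equality $I^2=0$ and \eqref{eq:perp} give
$$
 0=\Bigl(\tilde\phi_v-\sum_{i=1}^r\tilde\phi_{e_i}\Bigr)\Bigl(\tilde v-\sum_{i=1}^r\tilde e_i\Bigr)=(r+1)a.
$$
Thus $3a=4a=0$, and $a=0$. If $\langle v,w\rangle=\pm1$, then $T_vT_wT_v=T_wT_vT_w$. Computing this relation on $A\tilde v\oplus A\tilde w$ gives
\begin{equation}\label{eq:braid}
 \tilde\phi_v(\tilde w)\,\tilde\phi_w(\tilde v)=-1.
\end{equation}

\smallskip
\noindent\emph{Normalization.}
Conjugate so that $\tilde e_i=e_i$ for all $i$. By \eqref{eq:perp}, \eqref{eq:braid} and $a=0$, we have $\tilde\phi_{e_i}=r_i\phi_{e_i}$ with $r_ir_{-i}=1$. A diagonal conjugation now makes $\psi(T_{e_i})=T_{e_i}$ for all $i$. For $v=e_1+e_l$, the same two equations show that
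$$\tilde v\otimes\tilde\phi_v=(e_1+b_le_l)\otimes(\phi_{e_1}+b_l^{-1}\phi_{e_l}),\qquad b_l\in1+I.$$
Conjugate by the matrix that is $b_l^{-1}$ on $Ae_l\oplus Ae_{-l}$ for each $l\ge2$ and fixes $e_{\pm1}$. Then $\psi$ agrees with $j$ on all the generators.
\end{proof}

\subsection{The orthogonal types and ${}^2E_6$}

Put $z_\nu=\psi(u_\nu)$ in the ordinary case and $z_\nu=\psi(u_{\nu^*})$ in the special case. Identify the kernel of $\bG(A)\to\bG(A/I)$ with the additive group $\g$. In both cases $z_\nu=c_\nu\cdot u_\nu$ with $c_\nu\in\g$. We use two kinds of relations in $\Gamma$.

First, $z_\mu$ and $z_\nu$ commute if $(\mu,\nu)>0$, or if $\mu,\nu$ are orthogonal of different lengths. In the ordinary case they also commute if $\mu,\nu$ are orthogonal and long. For all these pairs $u_\mu$ and $u_\nu$ commute too, so
\begin{equation}\label{eq:comm}
 (u_\mu-1)c_\nu=(u_\nu-1)c_\mu.
\end{equation}
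Second, for nonproportional $\mu,\nu$ with $(\mu,\nu)<0$,
\begin{equation}\label{eq:obtuse}
 [z_\mu,z_\nu]=\prod_{p,q>0}z_{p\mu+q\nu}^{\pm1}.
\end{equation}

\begin{lemma}\label{lem:long}
For every long root $\alpha$, one has $c_\alpha\in(u_\alpha-1)\g$.
\end{lemma}

\begin{proof}
Choose coordinates in which $\alpha=\ve_1+\ve_2$ is the highest root. Write $c_\alpha=\sum v_i$ with $v_i\in\g_i$. By \eqref{eq:image} and \eqref{eq:comm},
\begin{equation}\label{eq:inv}
 (u_\mu-1)c_\alpha\in k\sh_\alpha\oplus\g_1\oplus\g_2
\end{equation}
for all $\mu$ allowed in \eqref{eq:comm}. We must show that $v_{-2}=v_{-1}=0$ and $v_0\in k\sh_\alpha$.

\smallskip
\noindent\emph{Negative degrees.}
Let $\beta$ be long and at $60^\circ$ to $\alpha$. The degree $-1$ part of \eqref{eq:inv} gives $[\se_\beta,v_{-2}]=0$, so $v_{-2}=0$. The degree $0$ part then gives $[\se_\beta,v_{-1}]\in k\sh_\alpha$. Hence $\se_\gamma$ does not occur in $v_{-1}$ if $\beta+\gamma\in\Phi$ for some such $\beta$.

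This holds for every $\gamma$ of degree $-1$. Up to the stabilizer of $\alpha$ in $W(\Psi)$, the root $[\gamma]$ is $-\ve_1$ or $-\ve_1+\ve_3$, and $\beta=\ve_1+\ve_4$ works for both. Thus $v_{-1}=0$.

\smallskip
\noindent\emph{Degree zero in $E_6$.}
In types $D$ and $E$ the coroot $\alpha^\vee$ is a fundamental coweight. So $\g_0/k\sh_\alpha$ is the Lie algebra of the adjoint group with root system $\Phi\cap\alpha^\perp$. For $E_6$ this is $\mathfrak{pgl}_6$, and by \eqref{eq:inv} the class of $v_0$ is fixed by the short frame elements of $\mathrm{Sp}_6$.

These elements generate a perfect group, by \eqref{eq:A2}. Such a group cannot move a matrix by nonzero scalars, so they commute with a matrix representing the class. Their nilpotent parts are $N_{il}=\pm E_{il}\pm E_{-l,-i}$, and $N_{il}N_{lm}=\pm E_{im}$ when $|i|,|l|,|m|$ are distinct. They therefore generate $M_6(k)$. The matrix is scalar, and $v_0\in k\sh_\alpha$.

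\smallskip
\noindent\emph{Degree zero in $D_{n+1}$.}
Now $\Phi\cap\alpha^\perp=\{\pm\alpha'\}\cup D_{n-1}$ with $\alpha'=\ve_1-\ve_2$, and \eqref{eq:inv} holds for all $\mu\perp\alpha$. Corollary~\ref{cor:R1}, applied to $D_{n-1}$ over the dual numbers, kills the $D_{n-1}$-component. So
$$v_0=h+p\,\se_{\alpha'}+q\,\se_{-\alpha'},$$
where $h\in\mathfrak t$ is annihilated by the roots of $D_{n-1}$.

The character $\chi=\alpha'+\ve_3+\ve_4$ is orthogonal to $\beta_1=\ve_1-\ve_3$ and $\beta_2=\ve_2+\ve_3$. Hence the functional on $\g$ that applies $\chi$ to the $\mathfrak t$-component is invariant under $u_{\beta_1}$ and $u_{\beta_2}$. Its composite with the cocycle $x\mapsto\psi(x)j(x)^{-1}$ is a homomorphism $\langle u_{\beta_1},u_{\beta_2}\rangle\to k$. It vanishes on the commutator $u_\alpha^{\pm1}$, so $\chi(h)=0$. Thus $\alpha'(h)=0$, and $h\in k\sh_\alpha$. Finally,
$$(u_{\alpha'}-1)v_0=q(\sh_{\alpha'}-\se_{\alpha'})\in k\sh_\alpha$$
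gives $q=0$. Likewise $u_{-\alpha'}$ gives $p=0$.
\end{proof}

\begin{lemma}\label{lem:two}
In the special case, $2=0$ in $A$.
\end{lemma}

\begin{proof}
We know that $2\in I$. So every $z_\nu^2$ lies in the kernel $\g$, which is abelian of exponent two. For long $\alpha$, Lemma~\ref{lem:long} says that $z_\alpha$ is conjugate to $u_\alpha$ by an element of $\g$. Therefore $z_\alpha^2=x_\alpha(2)$.

Take $\alpha$ long and $\nu$ short at $135^\circ$. Apply $\psi$ to \eqref{eq:B2} for the pair $\alpha^*,\nu^*$, with $t=2$ and $s=1$. The result is
$$[z_\alpha^2,z_\nu]=z_{\alpha+2\nu}^{\pm2}\,z_{\alpha+\nu}^{\pm4},
\qquad\text{that is,}\qquad [x_\alpha(2),u_\nu]=x_{\alpha+2\nu}(2).$$
By \eqref{eq:B2} in $\bH(A)$, the last commutator has the factor $y_{\alpha+\nu}(\pm2)$. Hence $2=0$.
\end{proof}

\begin{proposition}
Property \textup{(R3)} holds for $\Phi=D_{n+1}$, $n\ge4$, and for $\Phi=E_6$.
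\end{proposition}

\begin{proof}
By Lemma~\ref{lem:two}, the homomorphism $j$ or $j^*$ with which we compare $\psi$ is defined over $A$. So the $u_\nu$ satisfy \eqref{eq:obtuse} with the same exponents, and the $c_\nu$ are values of a cocycle. Equivalently, the affine maps $F_\nu(v)=u_\nu v+c_\nu$ of $\g$ also satisfy \eqref{eq:obtuse}.

\smallskip
\noindent\emph{The long roots.}
For long $\alpha$, write $c_\alpha=(u_\alpha-1)m^\alpha$, and let $m^\alpha_\gamma$ be the coefficient of $\se_\gamma$ in $m^\alpha$. We claim that, for each $\gamma\in\Phi$, it has the same value $m_\gamma$ for all long $\alpha$ with $(\alpha,\gamma)<0$.

First let $\gamma=-\alpha$ with $\alpha$ long. Any other relevant root $\beta$ is at $60^\circ$ to $\alpha$. By \eqref{eq:comm},
$$(u_\beta-1)(u_\alpha-1)(m^\alpha-m^\beta)=0.$$
The coefficient of $\se_\beta$ on the left is $\pm(m^\alpha_\gamma-m^\beta_\gamma)$.

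Now let $\gamma\ne\bar\gamma$, say $[\gamma]=-\ve_1$. The relevant long roots are the $\ve_1\pm\ve_i$. Any two are joined by a chain of roots at consecutive angles $60^\circ$, so it suffices to compare $\alpha,\beta$ at that angle. Put $\delta=\beta-\alpha$. The only roots in $\gamma+\Z\alpha+\Z\beta$ are $\gamma,\gamma+\alpha,\gamma+\beta$. Their root spaces span a direct summand of $\g$ for $\langle u_\alpha,u_\delta\rangle$; call its coordinates $t_0,t_1,t_2$. After projection to this summand,
$$
\begin{aligned}
 &F_\alpha\text{ adds }\pm(t_0+m^\alpha_\gamma)\text{ to }t_1,\\
 &F_\delta\text{ adds }\pm(t_1+m^\delta_{\gamma+\alpha})\text{ to }t_2,\\
 &F_\beta\text{ adds }\pm(t_0+m^\beta_\gamma)\text{ to }t_2.
\end{aligned}
$$
So $[F_\delta,F_\alpha]$ adds $\pm(t_0+m^\alpha_\gamma)$ to $t_2$. This commutator equals $F_\beta^{\pm1}$, which proves the claim.

Conjugation by $m=\sum m_\gamma\se_\gamma\in\g$ replaces $c_\alpha$ by $(u_\alpha-1)(m^\alpha-m)\in k\se_\alpha$. We may therefore assume $z_\alpha\in x_\alpha(1+I)$ for all long $\alpha$.

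\smallskip
\noindent\emph{The short roots.}
For short $\nu$, the element $z_\nu$ commutes with $z_\alpha$ for all $\alpha\in\mathcal S(\nu)$. By Lemma~\ref{lem:cent} and \eqref{eq:dual}, $z_\nu\in\bT(A)\bU_\nu(A)$. Choose a relation \eqref{eq:obtuse} of type $B_2$ with $z_\nu$ on its right side, and project it to $\bT$. This shows that $z_\nu\in\bU_\nu(A)$. Thus, for every $\nu\in\Psi$,
$$z_\nu=\prod_{[\gamma]=\nu}x_\gamma(a_\gamma),\qquad a_\gamma\in1+I.$$

\smallskip
\noindent\emph{The coordinates.}
Conjugate by $\bT(A)$ so that $z_\nu=u_\nu$ for all simple $\nu$. Let $\nu,\mu$ be adjacent simple roots. By \eqref{eq:obtuse} and uniqueness of unipotent coordinates, $z_\kappa=u_\kappa$ for every positive root $\kappa$ in their span. These roots include $\mu'=s_\nu\mu$ and $\mu'-\nu$. Now apply \eqref{eq:obtuse} to $\mu'$ and $-\nu$, and compare the coordinates in $\bU_{\mu'-\nu}$. This gives $a_\gamma=1$ whenever $[\gamma]=-\nu$.

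Hence $z_{\pm\nu}=u_{\pm\nu}$ for all simple $\nu$. These frame elements generate $\Gamma$, so $\psi$ is now $j$ or $j^*$.
\end{proof}

This completes the proof of (R1)--(R3), and hence of Theorem~\ref{thm:norm}.

\section{Coefficient recovery and the new factors}\label{sec:coef}

\subsection{Recovery of the coefficient map}

\begin{proposition}\label{prop:coef}
Let $\psi:E(R)\to G(S)$ be a homomorphism with $\psi(u_\lambda)=u_\lambda$ for all $\lambda$. There is a norm map $f:R\to S$ with $\psi(y_\gamma(t))=y_\gamma(f(t))$ for all $\gamma$ and $t$. In types $A_{2n-1}$ and $E_6$ it is a ring homomorphism.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:recog}, $\psi(y_\gamma(t))=y_\gamma(f_\gamma(t))$, where $f_\gamma$ is additive and $f_\gamma(1)=1$. Since $\psi$ fixes the $w_\lambda$, we have $f_{w\gamma}=f_\gamma$ for $w\in W(\Psi)$. In particular, all long roots share one map $f_0$.

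Take $\alpha,\beta$ as in \eqref{eq:B2}, and put $f=f_\beta$. Since $\alpha+\beta=s_\alpha\beta$, that relation gives
$$f(st)=f_0(s)f(t),\qquad f_0(t\bar t)=f(t)\overline{f(t)}.$$
So $f_0=f|_{R_0}$, and $f$ is a norm map. It commutes with $\theta$, so $f_{\bar\beta}=\theta f\theta=f$. The group $W(\Psi)$ is transitive on short roots, so $f_\gamma=f$ for all $\gamma\ne\bar\gamma$. The systems $C_n$ and $F_4$ contain short roots at $120^\circ$, and there \eqref{eq:A2} shows that $f$ is multiplicative.
\end{proof}

\begin{proposition}\label{prop:special}
Let $\Phi=E_6$, let $2=0$ in $S$, and let $\psi:E(R)\to E(S)$ be an isomorphism with $\psi(u_\lambda)=u_{\lambda^*}$ for all $\lambda$. Then both involutions are trivial, squaring is bijective on $S$, and $\psi=\tau\circ f_*$ for a ring isomorphism $f$.
\end{proposition}

\begin{proof}
Since $\psi(u_\lambda^2)=1$, we have $2=0$ in $R$. So $\psi^{-1}$ satisfies the same hypotheses.

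Let $\alpha,\beta$ be orthogonal long roots. By Proposition~\ref{prop:recog}, $\psi(y_\alpha(s))=y_{\alpha^*}(r)$ for some $r\in S$. This element commutes with $u_{\beta^*}$, and $\alpha^*+\beta^*$ is a root. Hence \eqref{eq:tr} gives $r+\bar r=0$, that is, $r\in S_0$. Short root elements go to long ones, whose parameters also lie in $S_0$. Thus $E(S)\subseteq\bG(S_0)$, and $S=S_0$. Likewise $R=R_0$.

As $\psi(w_\lambda)=w_{\lambda^*}$, there is one parameter map $f$ on the long roots and one map $f_1$ on the short roots. By \eqref{eq:A2}, $f$ is a ring homomorphism. Applying $\psi$ to \eqref{eq:B2} with $s=1$ gives $f_1(t)=f(t^2)$. So $\psi=\tau\circ f_*$, and similarly $\psi^{-1}=\tau\circ f'_*$. Since $\tau^2$ is the Frobenius map, $f'f$ and $ff'$ are two-sided inverses of squaring on $R$ and on $S$. Hence squaring and $f$ are bijective.
\end{proof}

\subsection{Norm isomorphisms}

\begin{proposition}\label{prop:theta}
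For $\Phi=D_{n+1}$, every norm isomorphism $f:R\to S$ defines an isomorphism $\Theta_f:E(R)\to E(S)$ with $\Theta_f(y_\gamma(t))=y_\gamma(f(t))$.
\end{proposition}

\begin{proof}
Let $\widetilde E(R)$ be the elementary twisted group in $\mathrm{SO}_{2n+2}(R)$, for the quadratic form $\sum_{i=1}^na_ia_{-i}+bb'$. The involution $\rho$ is induced by exchanging $b$ and $b'$. Up to signs and the choice of $\gamma$, the long and short root elements act by
$$
\begin{gathered}
 a_i\mapsto a_i+sa_l,\qquad a_{-l}\mapsto a_{-l}-sa_{-i};\\
 a_i\mapsto a_i+tb+\bar tb'-t\bar ta_{-i},\qquad b\mapsto b-\bar ta_{-i},\qquad b'\mapsto b'-ta_{-i}.
\end{gathered}
$$
They preserve the set $W_R$ of vectors with all $a_i\in R_0$ and $b'=\bar b$.

The action on $W_R$ is faithful. Indeed, an element of $\mathrm{SO}_{2n+2}(R)$ fixing the first $2n$ basis vectors acts on the remaining plane as $\operatorname{diag}(c,c^{-1})$. If it also fixes the vector $b=b'=1$, then $c=1$.

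Applying $f$ to the coordinates gives a bijection $W_R\to W_S$. Polarization and equivariance give
\begin{equation}\label{eq:polar}
 f(tb+\bar t\bar b)=f(t)f(b)+\overline{f(t)f(b)}.
\end{equation}
So this bijection intertwines $y_\gamma(t)$ with $y_\gamma(f(t))$, and yields $\widetilde E(R)\simeq\widetilde E(S)$. By (R1), the quotients by the centers are $E(R)$ and $E(S)$.
\end{proof}

\begin{lemma}\label{lem:mult}
Under any of the three conditions in Theorem~\ref{thm:B}\textup{(3)}, every norm isomorphism $f:R\to S$ is multiplicative.
\end{lemma}

\begin{proof}
Put $d(t,r)=f(tr)-f(t)f(r)$. This map is symmetric and biadditive. For $s\in R_0$ it satisfies $d(s,r)=0$ and $d(st,r)=f(s)d(t,r)$. The case $R=R_0$ is therefore clear.

The identity $t^2r=(tr+\bar t\bar r)t-t\bar t\,\bar r$ and \eqref{eq:polar} give $f(t^2r)=f(t)^2f(r)$. Hence $d(t,t)=0$, so $2d=0$. They also give $f(tr)^2=f(t)^2f(r)^2$, so $d(t,r)^2=0$. Applied to $f^{-1}$, this settles the first condition.

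Finally, let $a+\bar a=1$ and $\delta=a-\bar a$. Then $\delta^2=1-4a\bar a$, and
$$\delta^2t=\delta(\bar ta-t\bar a)+\delta(t-\bar t)a\in R_0+R_0a.$$
The map $d$ vanishes on pairs from $R_0+R_0a$. Since $2d=0$, we get $d(t,r)=d(\delta^2t,\delta^2r)=0$.
\end{proof}

\subsection{The elementary classification}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Take $(g,e)$ from Theorem~\ref{thm:norm}. By Proposition~\ref{prop:normal}, $\psi=i_g^{-1}\circ\varphi$ is an isomorphism $E(R)\to E(S)$. If $e=0$, apply Proposition~\ref{prop:coef} to $\psi$ and to $\psi^{-1}$. The two coefficient maps are mutually inverse, and we obtain the required form.

If $e\ne0$, then $\Phi=E_6$. The group $E(R)$ is the direct product of
$$N'=\psi^{-1}\bigl(E((1-e)S)\bigr)\quad\text{and}\quad N''=\psi^{-1}\bigl(E(eS)\bigr).$$
Their levels have zero intersection. No $N_\m$ contains both subgroups, so Proposition~\ref{prop:max} gives $L(N')+L(N'')=R_0$. Hence $L(N'')=dR_0$ and $L(N')=(1-d)R_0$ for an idempotent $d\in R_0$. By Lemma~\ref{lem:level}, $E(dR)\subseteq N''$ and $E((1-d)R)\subseteq N'$. Both inclusions are equalities, since the smaller groups already generate $E(R)$.

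Thus $\psi$ is the product of isomorphisms $E((1-d)R)\to E((1-e)S)$ and $E(dR)\to E(eS)$. The first preserves the frame and is treated as above. Proposition~\ref{prop:special} applies to the second. So $e$ is special and $\psi=\tau_e\circ f_*$.

In any decomposition of $\varphi$, the pair $(g,e)$ is that of Theorem~\ref{thm:norm}, and one short root subgroup then determines $f$. The converse follows from Propositions~\ref{prop:normal} and~\ref{prop:theta} and the formulas for $\tau$.
\end{proof}

\begin{example}\label{ex:norm}
Let $V$ have $\F_2$-basis $x,\bar x,y,\bar y$, with the evident involution. Let $B$ be the pullback to $V$ of the nonzero alternating form on $V/V^\theta\simeq\F_2^2$. On $\F_2\oplus V\oplus\F_2z$, with $\bar z=z$, define two commutative rings with involution. In both, $zV=0$ and $z^2=0$. For $v,v'\in V$, put
$$vv'=B(v,v')z\ \text{ in }R,\qquad vv'=0\ \text{ in }S.$$
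Since $B(V^\theta,V)=0$ and $B(v,\bar v)=0$, the identity is a norm isomorphism. Hence $E(R)\simeq E(S)$ in type ${}^2D_{n+1}$. The rings are not isomorphic, because only the maximal ideal of $S$ has square zero.
\end{example}

\begin{example}\label{ex:rank}
Let $\theta=\mathrm{id}$. In type ${}^2A_3$, the group $E(\F_4)=\mathrm{Sp}_4(\F_4)$ has a graph automorphism that does not preserve transvections. It is not of the form $i_g\circ f_*$.

In type ${}^2D_4$ we have $\bH=\mathrm{SO}_7$. Over $\Z_2$ this is the special orthogonal group of the $E_7$ root lattice. It is classical that the rotation subgroup of $W(E_7)$ maps isomorphically onto $\bH(\F_2)$. So $\bH(\Z/4)$ and $\bH(\F_2[\epsilon]/(\epsilon^2))$ are both isomorphic to $\operatorname{Lie}(\bH_{\F_2})\rtimes\bH(\F_2)$. Their commutator subgroups are the elementary groups. These are therefore isomorphic, although the rings are not even isomorphic as additive groups.
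\end{example}

\section{Other isogeny types and full groups}\label{sec:full}

\subsection{Lifting the factors}

The isogeny $q:G_\Lambda(S)\to G(S)$ has central kernel and maps $E_\Lambda(S)$ onto $E(S)$. By (R1),
\begin{equation}\label{eq:center}
 C_{G_\Lambda(S)}(E_\Lambda(S))=\ker q=Z(G_\Lambda(S)),\qquad E_\Lambda(S)/Z(E_\Lambda(S))=E(S).
\end{equation}
The adjoint group scheme acts on every isogeny form. This defines $i_g$ on $G_\Lambda(S)$ for $g\in G(S)$. The perfect group $E_\Lambda(S)$ is the commutator subgroup of $q^{-1}(E(S))$, so $i_g$ preserves it. In particular, it is normal in $G_\Lambda(S)$. Equivariant ring isomorphisms act on all forms.

It remains to define $\tau_e$ on the simply connected form of $E_6$. For this it suffices that $q$ be bijective when $\theta=\mathrm{id}$. A $\rho$-fixed point of $\bG$ has a lift $\tilde x$ over a faithfully flat extension, and $\rho(\tilde x)=z\tilde x$ with $z\in\boldsymbol\mu_3$. Since $\rho$ inverts $\boldsymbol\mu_3$, the point $z^2\tilde x$ is the unique $\rho$-fixed lift. By uniqueness it descends.

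\subsection{The passage to full groups}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
(1) Put $K=\varphi(E_\Lambda(R))$ and $x=\varphi(u_\omega)$. The group $K$ is perfect and normal in $Q$. By Lemma~\ref{lem:level}, it is the normal closure of $x$ in $K$. By \eqref{eq:center}, its centralizer in $Q$ is abelian.

Let $\mathfrak a$ be the smallest ideal of $S$ modulo which $q(x)=1$. It is finitely generated and $\theta$-invariant, and all of $q(K)$ is trivial modulo $\mathfrak a$. The kernel of $\bG(S/\mathfrak a^2)\to\bG(S/\mathfrak a)$ is abelian, so the perfect group $q(K)$ is trivial modulo $\mathfrak a^2$. Hence $\mathfrak a=\mathfrak a^2=dS$ for an idempotent $d\in S_0$. The perfect group $E_\Lambda((1-d)S)$ centralizes $K$, so it is trivial. Thus $\mathfrak a=S$.

For each maximal ideal $\n$, property (R1) now gives a commutator $[x,u_\lambda]\in K\cap E_\Lambda(S)$ whose adjoint image is nontrivial modulo $\n$. By Proposition~\ref{prop:max}, $q(K\cap E_\Lambda(S))=E(S)$. Since $\ker q$ is central and $E_\Lambda(S)$ is perfect, $E_\Lambda(S)\subseteq K$. The same argument for $\varphi^{-1}$ gives equality. By \eqref{eq:center}, $\varphi$ induces $\varphi_0$.

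(2) If $f$ is multiplicative, then $\Theta_f=f_*$ in type ${}^2D_{n+1}$. So in every type all factors of $\varphi_0$ lift, and their product is $\widehat\varphi_0$. On $E_\Lambda(R)$, the maps $\varphi$ and $\widehat\varphi_0$ differ by a homomorphism to the center, which is trivial by perfectness. For $y\in P$, the elements $\varphi(y)$ and $\widehat\varphi_0(y)$ therefore induce the same conjugation on $E_\Lambda(S)$. By \eqref{eq:center}, $\zeta(y)=\varphi(y)\widehat\varphi_0(y)^{-1}$ is central, and so $\zeta$ is a homomorphism.

(3) This follows from Theorem~\ref{thm:A} and Lemma~\ref{lem:mult}.
\end{proof}

\end{document}
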